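\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Ms}{\M_{\,-\,,\,|\,}}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title[A mean value proof of Ciucu's formula]{A mean value proof of Ciucu's formula for a dented wedge with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu found a product formula for the number of horizontally and vertically symmetric lozenge tilings of a hexagon with a butterfly-shaped hole. We give a short proof that uses neither graphical condensation nor Pfaffians. The number of tilings is the sum of an alternating polynomial over a multiset of points that is invariant under signed permutations about its center. It therefore equals the number of points times the value at the center. The same identity also determines the number of points, so the only result we quote is the bialternant formula for Schur polynomials. The correlation of a dent in a 90 degree wedge follows in a few lines.
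\end{abstract}

\maketitle

\section{Introduction}

By MacMahon's theorem, the lozenge tilings of a hexagon are counted by a simple product, and the same is true of their symmetry classes (these are listed in \cite{Sta}). The tilings that are symmetric in both the horizontal and the vertical axis were counted by Proctor \cite{Pro}. In \cite[Theorem 2]{Ciu}, Ciucu extended this count to hexagons with a central hole in the shape of a carpenter's butterfly. From it he obtained the exact correlation of a dent in the corner of a 90 degree wedge that has one constrained and one free side.

Two methods of proof are known. Ciucu extends Kuo's graphical condensation \cite{Kuo} to graphs with free boundary, derives from it a recurrence involving eight regions, and checks that the product satisfies this recurrence. His base cases rest on Andrews' enumeration of symmetric plane partitions \cite{And}. Hopkins and Lai \cite{HL} apply the same method to a larger family of regions and put the formula in a more compact form. Okada \cite{Oka} obtains the formula from a multivariate identity, which factors a sum of intermediate symplectic characters into an orthogonal and a symplectic character. His proof goes through a new bialternant formula, the minor summation formula, and the evaluation of a Pfaffian.

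In this paper we give a direct reason for the factorization. As in Okada's work, which is the closest to ours, a tiling is cut into a part along the constrained side and a part along the free side. The first part is counted by an alternating polynomial. The free side supplies a reflection symmetry, and because of it the average of this polynomial is its value at a single point (see Proposition \ref{mean}). The product does not have to be guessed, and the number of symmetric plane partitions is obtained along the way. In Section 4 we deduce the formula for the correlation of the dent \cite[Theorem 3]{Ciu}. The individual tools are classical, and their sources are given in Remark 1.

\section{Statement of main results}

Draw the triangular lattice so that one family of lattice lines is horizontal. Let $x,y,k,p$ be non-negative integers, and consider the hexagon whose top and bottom sides have length $2x$ and whose other four sides have length $2y$. Remove from it two trapezoids, mirror images of each other in the horizontal axis and both symmetric about the vertical axis. They share a base of length $2p$ on the horizontal axis, their legs have length $2k$, and their outer bases have length $2k+2p$. (For $k=0$ the hole is a slit, which lozenges may not cross.) The resulting region is denoted by $H_{2x,2y}(2k,p)$. It is defined whenever the hole fits in the hexagon, that is, when
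\begin{equation}
k\le y\qquad\text{and}\qquad k+p\le x+y-k.
\label{fit}
\end{equation}
We write $\Ms$ for the number of lozenge tilings that are symmetric in both axes. Set
\[
S_N(n)=\prod_{1\le i\le j\le N}\frac{n+i+j-1}{i+j-1},
\qquad
T_r(b)=\prod_{1\le i\le j\le r}\frac{b+i+j}{i+j}.
\]
Empty products equal $1$, and $(a)_j=\Gamma(a+j)/\Gamma(a)$.

\begin{theo}[Ciucu]
\label{main}
For all non-negative integers $x,y,k,p$ satisfying \eqref{fit},
\begin{equation}
\Ms(H_{2x,2y}(2k,p))=S_{y+k}(x-k-p)\,T_{y-k-1}(x+k+p).
\label{short}
\end{equation}
As a rational function of $x$, the right hand side is equal to
\begin{align}
&\prod_{i=1}^{y-k-1}\frac{k+i}{i}\,
\prod_{i=0}^{p-1}\frac{(x+y+p-2i)_{y-k-1}}{(x+k+p-2i)_{y-k-1}}\,
\prod_{i=1}^{y-k-1}\prod_{j=2}^i\frac{2k+i+j-1}{i+j-1}
\nonumber\\
&\qquad\times
\prod_{j=1}^{k}\frac{(x-k-p+2j-1)_{2y+2k-4j+3}}{(2j-1)_{2y+2k-4j+3}}\,
\prod_{j=1}^{y-k}\frac{(x+k-p+j)_{2y-2k-2j+1}}{(2k+j)_{2y-2k-2j+1}}.
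\label{long}
\end{align}
\end{theo}

Expression \eqref{long} is the one given in \cite{Ciu}. Forms equivalent to \eqref{short} appear in \cite{HL} and \cite{Oka}.

The correlation of the dent with the corner of the wedge is
\[
\omega_c(k,p)=\lim_{x\to\infty}\frac{\Ms(H_{2x,2x}(2k,p))}{\Ms(H_{2x,2x}(0,0))}.
\]

\begin{theo}[Ciucu]
\label{corr}
For all non-negative integers $k$ and $p$,
\[
\omega_c(k,p)=\frac{3^{(k-p)(k-p+1)/2}}{2^{2k^2+k+p^2}}.
\]
\end{theo}

\section{Proof of Theorem \ref{main}}

Put
\[
z=y-k,\qquad m=k+p,\qquad n=x-m,\qquad N=y+k,\qquad r=\max(z-1,0).
\]
Let $\rho_r=(r,r-1,\dots,1)$. Adding a number to a vector means adding it to every coordinate.

Above the hole, the vertical axis bisects $2z$ unit triangles. In a symmetric tiling these are paired into $z$ vertical lozenges. The tilings we want to count are therefore the tilings of the part $F$ of the region that lies to the right of these lozenges and of the hole, and above the horizontal axis, with lozenges allowed to stick out across that axis. This is Ciucu's \emph{flashlight region} (see Figure \ref{fig}).

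\begin{figure}[h]
\centering
\begin{tikzpicture}[x=0.55cm,y=0.476cm]
\draw[thick] (9,-10)--(4,0)--(0,0)--(0.5,-1)--(0,-2)--(0.5,-3)--(0,-4)
  --(0.5,-5)--(0,-6)--(3,-6)--(1,-10);
\draw[thick,dashed] (1,-10)--(9,-10);
\draw[dotted] (0.5,-5)--(6.5,-5);
\node[above] at (2,0) {$x$};
\node[below] at (1.2,-6) {$m$};
\node[left] at (1.7,-8.5) {$2k$};
\node[left] at (-0.1,-3) {$2z$ steps};
\node[right] at (4.3,0) {$L_0$};
\node[right] at (6.8,-5) {$L_{2z-1}$};
\node[right] at (9.2,-10) {$L_{2y}$};
\end{tikzpicture}
\caption{The region $F$ for $x=4$, $y=5$, $k=2$, $p=1$. The dashed side is free. Tilings are cut along the dotted line.}
\label{fig}
\end{figure}

Let $L_0,\dots,L_{2y}$ be the horizontal lattice lines meeting $F$, from top to bottom. Given a tiling, place a \emph{particle} at the center of each vertical lozenge. The \emph{position} of a particle is its distance from the vertical axis. On $L_s$, positions lie in $\mathbb Z$ if $s$ is odd and in $\mathbb Z+\frac12$ if $s$ is even. There are no particles on $L_0$ or along the top of the hole.

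Consider the strip of $F$ between $L_{s-1}$ and $L_s$, and delete the triangles covered by vertical lozenges. What is left can be tiled if and only if each run of consecutive triangles has even length, and the tiling is then unique. The strip is a parallelogram for $s=1,3,\dots,2z-1$, and a trapezoid widening downward otherwise. So the condition is that, read from right to left, the particles alternate between $L_s$ and $L_{s-1}$, starting with $L_s$, and that $L_s$ has as many particles as $L_{s-1}$ in the first case and one more in the second. Thus $L_s$ has $\lfloor s/2\rfloor$ particles for $s\le 2z$, and $L_{z+j}$ has $j$ particles for $r\le j\le N$.

On $L_{2z}$ there are $n+z$ places for $z$ particles. If $n<0$ there are no tilings. In that case $S_N(n)=0$ as well, since $1\le -n\le z\le N$ by \eqref{fit}. Assume from now on that $n\ge0$.

Let $B_j$ be the set of integer vectors $\lambda$ with $n\ge\lambda_1\ge\dots\ge\lambda_j\ge0$. For $\mu\in B_{j-1}$ and $\lambda\in B_j$, write $\mu\prec\lambda$ if $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i<j$. For $r\le j\le N$, write the position of the $i$th particle from the right on $L_{z+j}$ as
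\[
\lambda^j_i+m+\tfrac12(z+j+1)-i .
\]
For $j\ge z$ the available part of $L_{z+j}$ runs from $m-\frac12(j-z)$ to $x+\frac12(z+j)$, which says that $\lambda^j\in B_j$. The alternation condition gives the inequalities defining $\lambda^{j-1}\prec\lambda^j$, and these force $\lambda^r\in B_r$ too. Hence
\begin{equation}
\Ms(H_{2x,2y}(2k,p))=\sum_{\mu\in B_r}c(\mu)\,Z(\mu+\rho_r+m).
\label{cut}
\end{equation}
Here $c(\mu)$ is the number of chains $\mu=\lambda^r\prec\dots\prec\lambda^N$ with $\lambda^j\in B_j$, and $Z(l)$ is the number of ways to place the particles on $L_1,\dots,L_{2r}$ when those on $L_{2r+1}$ are at $l_1>\dots>l_r$ (so $Z=1$ if $r=0$). The particles counted by $Z$ only have to alternate and have positive positions, because alternation already keeps them inside the right boundary.

We express $Z$ in terms of the polynomial
\[
D_r(v)=\prod_{1\le i<j\le r}(v_i-v_j)\prod_{1\le i\le j\le r}(v_i+v_j),
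\]
which is homogeneous of degree $r^2$. Directly from the definition,
\begin{equation}
T_r(b)=\frac{D_r(\rho_r+\frac b2)}{D_r(\rho_r)},
\qquad
S_N(n)=\frac{D_N(\rho_N+\frac{n-1}2)}{D_N(\rho_N-\frac12)}.
\label{ST}
\end{equation}
Call a polynomial \emph{alternating} if it changes sign whenever two variables are exchanged or one variable is negated. Then $D_r$ is alternating. Every alternating polynomial vanishes on the hyperplanes $v_i=\pm v_j$ and $v_i=0$, and is therefore divisible by $D_r$. In particular:
\begin{equation}
\text{an alternating polynomial of degree $\le r^2$ is a constant times $D_r$.}
\label{alt}
\end{equation}

\begin{lem}
\label{zig}
We have $Z(l)=D_r(l)/D_r(\rho_r)$.
\end{lem}

\begin{proof}
The polynomial $f_d(t)=\binom{t+(d-1)/2}{d}$ has degree $d$ and satisfies $f_d(-t)=(-1)^df_d(t)$ and $f_d(t)=f_{d+1}(t+\frac12)-f_{d+1}(t-\frac12)$. We claim that if the $q=\lfloor s/2\rfloor$ particles on $L_s$ are at $l_1>\dots>l_q$, where $1\le s\le 2r+1$, then the lines above $L_s$ can be filled in $\det\big(f_{s-2j}(l_i)\big)_{i,j=1}^q$ ways.

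This holds for $s=1$. Suppose it holds for $s$, and let the particles on $L_{s+1}$ be at $h_1>h_2>\cdots$. Put $h_{q+1}=0$ if $s$ is even. The $l_i$ range independently over $h_{i+1}<l_i<h_i$. Summing the determinant row by row, and then adding to each row all the rows below it, we get
\[
\det\big(f_{s+1-2j}(h_i)-f_{s+1-2j}(h_{q+1})\big)_{i,j=1}^q .
\]
If $s$ is even, the subtracted terms are zero. If $s$ is odd, this equals $\det\big(f_{s+1-2j}(h_i)\big)_{i,j=1}^{q+1}$, because the last column of the latter consists of ones. The claim follows.

For $s=2r+1$ the determinant is an alternating polynomial of degree at most $1+3+\dots+(2r-1)=r^2$, and at $l=\rho_r$ its matrix is unitriangular. Now apply \eqref{alt}.
\end{proof}

By \eqref{cut}, \eqref{ST} and Lemma \ref{zig}, formula \eqref{short} is the case $a=m$ of the following identity.

\begin{prop}
\label{mean}
For all integers $n\ge0$ and $0\le r\le N$, and every real number $a$,
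\begin{equation}
\sum_{\mu\in B_r}c(\mu)\,D_r(\mu+\rho_r+a)=S_N(n)\,D_r\big(\rho_r+a+\tfrac n2\big).
\label{key}
\end{equation}
\end{prop}

The proof uses one textbook fact. The \emph{weight} of a chain $\emptyset=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^r$ is the vector $w$ with $w_j=|\lambda^j|-|\lambda^{j-1}|$, where $|\lambda|$ is the sum of the entries of $\lambda$. The Schur polynomial $s_\mu(t_1,\dots,t_r)$ is the sum of $t^w=t_1^{w_1}\cdots t_r^{w_r}$ over the chains that end in $\mu$. The bialternant formula \cite[Section 7.10 and Theorem 7.15.1]{EC2} states that
\begin{equation}
s_\mu\,A_{\rho_r}=A_{\mu+\rho_r},\qquad\text{where }A_\beta=\det\big(t_i^{\beta_j}\big)_{i,j=1}^r .
\label{bialt}
\end{equation}
In particular, $s_\mu$ is symmetric.

\begin{proof}[Proof of Proposition \ref{mean}]
We may assume that $N\ge1$. Let $\cP$ be the set of all chains $\pi=(\lambda^0\prec\dots\prec\lambda^N)$ with $\lambda^j\in B_j$. For $\pi\in\cP$ of weight $w$, put
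\[
u(\pi)=(w_1,\dots,w_r)-\tfrac n2 .
\]

\emph{Step 1: the multiset $\{u(\pi):\pi\in\cP\}$ is invariant under permutations and sign changes of the coordinates.}
The multiset of weights is invariant under permutations of all $N$ coordinates, because its generating function is $\sum_{\lambda\in B_N}s_\lambda$. Now fix all of $\pi$ except $\lambda^N$, which is the row on the free side. Write $\nu=\lambda^{N-1}$, $\nu_0=n$ and $\nu_N=0$. The entries $\lambda^N_i$ range independently over the intervals $[\nu_i,\nu_{i-1}]$. Reflect each of them in its interval:
\[
\lambda_i^N\mapsto\nu_{i-1}+\nu_i-\lambda_i^N .
\]
This involution of $\cP$ sends $|\lambda^N|$ to $n+2|\nu|-|\lambda^N|$. So it negates $w_N-\frac n2$ and fixes the other $w_j$. Together with the permutations, it gives all sign changes.

\emph{Step 2: the mean value property.}
By Step 1, $\sum_{\pi}D_r(v+u(\pi))$ is an alternating polynomial in $v$. Its part of top degree is $|\cP|\,D_r(v)$. Hence, by \eqref{alt},
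\begin{equation}
\sum_{\pi\in\cP}D_r(v+u(\pi))=|\cP|\,D_r(v).
\label{mv}
\end{equation}
To relate this to \eqref{key}, apply the linear map $t^\alpha\mapsto D_r(\alpha+a)$ to \eqref{bialt}. Exchanging two variables changes the sign of this map. So for symmetric $f$, the image of $fA_\beta$ is $r!$ times the image of $ft^\beta$. We obtain
\[
\sum D_r(w+\rho_r+a)=D_r(\mu+\rho_r+a),
\]
where the sum is over the chains $\lambda^0\prec\dots\prec\lambda^r=\mu$ and $w$ is the weight of the chain. Each such chain has $c(\mu)$ extensions to an element of $\cP$. Thus \eqref{mv} at $v=\rho_r+a+\frac n2$ reads
\begin{equation}
\sum_{\mu\in B_r}c(\mu)\,D_r(\mu+\rho_r+a)=|\cP|\,D_r\big(\rho_r+a+\tfrac n2\big).
\label{keyP}
\end{equation}

\emph{Step 3: $|\cP|=S_N(n)$.}
The set $\cP$ does not depend on $r$ or $a$. Take $r=N$ and $a=-\frac{n+1}2$ in \eqref{keyP}. Then $c(\mu)=1$, and the left hand side is the sum of $D_N(v)$ over the strictly decreasing $N$-tuples $v$ with entries in $I\cup J$, where
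\[
I=\big\{-\tfrac{n-1}2,\dots,\tfrac{n-1}2\big\},\qquad
J=\big\{\tfrac{n-1}2+1,\dots,\tfrac{n-1}2+N\big\}.
\]
Only tuples whose entries have distinct non-zero absolute values contribute. If such a tuple has an entry in $I$, negate its entry of least absolute value. This entry stays in $I$, the tuple stays decreasing, and $D_N$ changes sign. So these terms cancel in pairs, and only the tuple consisting of the elements of $J$ remains. Therefore
\[
D_N\big(\rho_N+\tfrac{n-1}2\big)=|\cP|\,D_N\big(\rho_N-\tfrac12\big),
\]
and $|\cP|=S_N(n)$ by \eqref{ST}.
\end{proof}

This proves \eqref{short}. It remains to regroup its factors into the five products in \eqref{long}.

The first and third products are the diagonal and the off-diagonal factors of $T_r(2k)$. Since
\begin{equation}
\frac{T_r(b)}{T_r(b-2)}=\prod_{j=1}^r\frac{(b+2j-1)(b+2j)}{(b+j-1)(b+j)}=\frac{(b+r+1)_r}{(b)_r},
\label{tel}
\end{equation}
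the second product telescopes to $T_r(x+k+p)/T_r(x+k-p)$. (For $z=0$ all of these equal $1$.)

The factors of $S_N(n)$ are indexed by the triangle $1\le\alpha\le\beta\le N$. Along the two sides $\alpha=j$ and $\beta=N+1-j$ of the subtriangle $j\le\alpha\le\beta\le N+1-j$, the number $\alpha+\beta-1$ takes each of the values $2j-1,\dots,2N-2j+1$ once. These layers, for $j=1,\dots,k$, make up the fourth product. The rest of $S_N(n)$ is $\prod_{1\le i\le j\le z}g(i+j-1)$, where $g(t)=(x+k-p+t)/(2k+t)$.

The fifth product contains $g(t)$ exactly $\min(t,2z-t)$ times for $0<t<2z$, so it equals $\prod_{i,j=1}^z g(i+j-1)$. Its factors with $i\le j$ complete $S_N(n)$, and those with $i>j$ give $T_r(x+k-p)/T_r(2k)$. Altogether, \eqref{long} equals
\[
T_r(2k)\cdot\frac{T_r(x+k+p)}{T_r(x+k-p)}\cdot S_N(n)\cdot\frac{T_r(x+k-p)}{T_r(2k)}
=S_N(n)\,T_r(x+k+p),
\]
and Theorem \ref{main} is proved. \qed

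\medskip
\noindent{\bf Remark 1.} The description of tilings by interlacing particles is standard (see \cite{CLP}), and \eqref{cut} is the numerical form of the description by intermediate symplectic characters in \cite{Oka}. Lemma \ref{zig} is the known count of symplectic patterns by Weyl's dimension formula (see \cite{ProGT}). The reflection in Step 1 is the Bender--Knuth involution \cite{BK}, in the form given by Kirillov and Berenstein \cite{KB}, applied to the last row. The symmetry it proves can also be read off from Macdonald's formula for $\sum_{\lambda\in B_N}s_\lambda$ \cite[I.5, Example 16]{Mac}. The mean value property of $D_r$ belongs to the theory of harmonic polynomials of reflection groups \cite{Stei}. Trading $\mu$ for the weights of $s_\mu$ inside an alternating function is the device behind the Brauer--Klimyk rule (see \cite[Section 24]{Hum}). The conclusion of Step 3 is MacMahon's formula for the number of symmetric plane partitions, proved in \cite{And} and \cite{Mac}; another elementary proof is given in \cite{Bre}. Our contribution is the way these tools are combined in the proof of Proposition \ref{mean}.

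\section{Asymptotics --- proof of Theorem \ref{corr}}

Regard $k$ and $m$ as independent non-negative integers, and for large $x$ set
\[
R(k,m)=S_{x+k}(x-m)\,T_{x-k-1}(x+m).
\]
By \eqref{short}, $\omega_c(k,p)$ is the limit of $R(k,k+p)/R(0,0)$ as $x\to\infty$. We raise first $m$ and then $k$, one unit at a time.

Telescoping over $i$ in the definitions of $S$ and $T$ gives
\begin{align*}
\frac{R(0,m+1)}{R(0,m)}
&=\prod_{j=1}^x\frac{x-m-1+j}{x-m-1+2j}\cdot\frac{x+m-1+2j}{x+m+j}\\
&=\frac{(x-m)_{2m+1}}{(2x-m)_{2m+1}}\prod_{i=1}^m\frac{3x-m-1+2i}{x-m-1+2i}
\ \longrightarrow\ \frac{3^m}{2^{2m+1}}.
\end{align*}
Hence $R(0,m)/R(0,0)\to 3^{m(m-1)/2}\,2^{-m^2}$.

Next, $S_N(n)/S_{N-1}(n)=(n+N)_N/(N)_N$ and $T_r(b)/T_{r-1}(b)=(b+r+1)_r/(r+1)_r$. So for $k\ge1$,
\begin{align*}
\frac{R(k,m)}{R(k-1,m)}
&=\frac{(3x+2k-m-1)!}{(3x-2k+m)!}\cdot\frac{(x+k-1)!}{(x-k)!}\\
&\qquad\times\frac{(2x-k+m)!}{(2x+k-m-1)!}\cdot\frac{(2x-2k)!}{(2x+2k-1)!}.
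\end{align*}
The four fractions are asymptotic to $(3x)^{4k-2m-1}$, $x^{2k-1}$, $(2x)^{2m-2k+1}$ and $(2x)^{1-4k}$, so their product tends to $3^{4k-2m-1}\,2^{2m-6k+2}$. Multiplying these limits, we find
\[
\frac{R(k,m)}{R(0,0)}\ \longrightarrow\ 3^{\,m(m-1)/2+2k^2+k-2mk}\;2^{-m^2+2mk-3k^2-k}.
\]
For $m=k+p$ this is the value stated in Theorem \ref{corr}. \qed

\section{Concluding remarks}

The proof gives a meaning to each factor in \eqref{short}. The first counts the chains in $\cP$, that is, the symmetric plane partitions in an $N\times N\times n$ box. The second is the polynomial that counts configurations along the zig-zag side, evaluated at the center of symmetry $\mu=(\frac n2,\dots,\frac n2)$.

For Ciucu's regions with $z\ge1$, the difference $N-r=2k+1$ is odd and $m\ge k$. Proposition \ref{mean} needs neither restriction, and it evaluates the sum in \eqref{cut} as $S_N(n)\,T_r(n+2m)$ in general. By \eqref{tel}, this is the product that Hopkins and Lai found for their larger family of flashlight regions \cite[Theorem 1.2]{HL}, with their parameters $(x,y,z,t)$ equal to $(n,N-r,r,m)$.

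\end{document}
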